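\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\NC}{N_{\rm C}}
\newcommand{\sw}{s_{\rm W}}

\begin{document}

\title{\bf Electroweak Penguins without Flavour $SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strength $q$ and the CP-violating phase $\varphi$ of the $b\to s$
electroweak penguins are usually extracted from $B\to\pi K$ decays with the
help of flavour $SU(3)$. We show that both follow from the longitudinal
components of $B_s\to\phi\rho^0$, $B_s\to\phi\omega$ and
$B_s\to\phi\ell^+\ell^-$ without this symmetry. The colour-suppressed tree and
QCD penguin amplitudes are eliminated, and no heavy-quark expansion is used. We
obtain two Standard-Model relations that are free of form factors and whose
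hadronic corrections to the amplitudes start at order $1/\NC^2$. The first is
also nearly independent of the charm loop. It tests one combination of $q$ and
$\varphi$ with an estimated theoretical error of $0.07$, to be compared with
the $SU(3)$ error of $0.2$ assigned to $q$ in $B\to\pi K$. The second equates
the normalized rates of the heavy $B_s$ eigenstate into $\phi\rho^0$ and
$\phi\omega$. The full strategy needs new measurements, but we also derive
bounds for untagged rates, and existing LHCb data already give an upper limit
on $q$ for $\varphi=0$.
\end{abstract}

\section{Introduction}
Because the top quark is heavy, electroweak (EW) penguins compete with tree
amplitudes in charmless $b\to s$ transitions. They are described by a strength
$q$ and a CP-violating phase, which we call $\varphi$ to distinguish it from
the $\phi$ meson. In the Standard Model (SM), $\varphi$ vanishes. The analysis
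of the ``$B\to\pi K$ puzzle'' developed in \cite{BFRS} and reviewed by
Fleischer in \cite{RF} gave instead
\begin{equation}\label{old}
q=0.99^{+0.66}_{-0.70},\qquad \varphi=-(94^{+16}_{-17})^\circ ,
\end{equation}
which suggested new physics (NP). It assumed flavour $SU(3)$ and neglected
exchange and penguin annihilation topologies.

Later work reduced these assumptions considerably \cite{FJPZ,FJMV}; see
\cite{Malami} for the present status. Two $SU(3)$ inputs remain even in the
cleanest of these analyses. One normalizes the tree amplitude, with a
correction factor $R_{T+C}=1.2\pm0.2$. The other is the Neubert--Rosner
relation \cite{NR}, through which $q$ appears multiplied by $R_q=1.0\pm0.3$.
For $q_{\rm SM}=0.68\pm0.05$ \cite{FJMV}, the latter alone is an error of
$0.2$, unless one relies on a calculation of the $SU(3)$ breaking. The issue is
topical, since global fits to charmless decays reach conflicting conclusions,
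and the treatment of the EW penguins is at the centre of the dispute
\cite{fits}.

In this paper, we determine $q$ and $\varphi$ without $SU(3)$. We use isospin
and the expansion in the number of colours $\NC$, keeping all terms of order
$1/\NC$ in the SM amplitudes. The main observation is that, to this accuracy,
the EW penguin amplitude of $B_s\to\phi\rho^0$ is fixed by the vector amplitude
of $B_s\to\phi\ell^+\ell^-$, including its charm loop, and by the
short-distance function of $b\to s\nu\bar\nu$. The tree amplitude is removed
through its weak phase. This yields one combination of $q$ and $\varphi$, and
$B_s\to\phi\omega$ supplies the other.

Several ingredients are due to others. EW penguin dominance in isospin-violating
$B_s$ decays was pointed out in \cite{RF94}. The modes
$B_s\to\phi\pi^0,\phi\rho^0$ were proposed as a test of the $B\to\pi K$ puzzle
by Hofer, Scherer and Vernazza \cite{HSV}, which is the closest earlier work;
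see also \cite{Zprime} for $\phi\omega$ and \cite{BRY} for photon exchange in
decays to vector mesons. These studies rely on calculated form factors and
tree amplitudes. The normalization to a semileptonic rate goes back to Bjorken
\cite{Bj}, and the $1/\NC$ expansion of non-leptonic decays to \cite{BGR}. The
projection of a penguin amplitude out of time-dependent rates was used by
Charles \cite{Charles}, and bounds from minimizing over an unknown amplitude
appear in \cite{FM,FR}. Comparisons of $\rho^0$ and $\omega$ final states were
advocated by Lipkin \cite{Lipkin}. To our knowledge, the relations
(\ref{rel1}) and (\ref{rel2}), the solution (\ref{sol1})--(\ref{sol3}) and the
bound (\ref{lower}) are new.

In Section~\ref{sec:par}, we define $q$ and $\varphi$ and explain why
$B\to\pi K$ needs $SU(3)$. The $B_s$ amplitudes are derived in
Section~\ref{sec:ampl} and converted into a determination of $(q,\varphi)$ in
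Section~\ref{sec:strat}. Section~\ref{sec:bounds} deals with untagged rates and
the current data, and Section~\ref{sec:concl} contains our conclusions.

\section{The Electroweak Penguin Parameters}\label{sec:par}
\subsection{Preliminaries}
We use the operator basis of \cite{RF,BBL} for $\bar b\to\bar s$ transitions.
With $\lambda_j\equiv V_{jb}^\ast V_{js}$, unitarity gives
\begin{equation}\label{Heff}
{\cal H}_{\rm eff}=\frac{G_{\rm F}}{\sqrt2}
\left[\lambda_uH_u-\lambda_tH_t\right],\qquad
H_u=\sum_{k=1}^2C_k(Q_k^u-Q_k^c),
\end{equation}
\begin{equation}
H_t=\sum_{k=1}^2C_kQ_k^c+\sum_{k=3}^{10}C_kQ_k+H_{\rm dip}
+\frac{\alpha}{2\pi}(\bar bs)_{\rm V-A}
\left[C_{9V}(\bar\ell\ell)_{\rm V}+C_{10A}(\bar\ell\ell)_{\rm A}\right],
\end{equation}
where $H_{\rm dip}$ contains the dipole operators. Written in the flavour order
$(\bar bs)(\bar q'q')$, the $Q_k$ with odd $k$ are products of two
colour-singlet currents, for instance
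\begin{equation}
Q_1^u=(\bar bs)_{\rm V-A}(\bar uu)_{\rm V-A},\qquad
Q_{7,9}=\frac32(\bar bs)_{\rm V-A}\sum_{q'}e_{q'}(\bar q'q')_{\rm V\pm A}.
\end{equation}
Those with even $k$ are their colour-crossed partners.

We choose phases such that $-\lambda_t$ is real and positive. The
$B^0_s$--$\bar B^0_s$ mixing amplitude is then real, and
$\lambda_u=|\lambda_u|e^{i\gamma'}$. Here
$\gamma'=\gamma-\delta\gamma\approx65^\circ$ differs by about $1^\circ$ from the
angle $\gamma$ measured in tree decays. Since
$|\lambda_u/\lambda_t|\approx0.02$, we keep terms of order $\lambda_t$,
$\lambda_u$ and $\alpha\lambda_t$ in non-leptonic amplitudes, and drop those of
order $\alpha\lambda_u$ and $\alpha^2\lambda_t$ throughout.

The EW penguin parameters are the short-distance quantities
\begin{equation}\label{qdef}
qe^{i\varphi}\equiv-\frac32\left|\frac{\lambda_t}{\lambda_u}\right|
\frac{C_9+C_{10}}{C_1+C_2}\equiv q_{\rm SM}+w .
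\end{equation}
We consider NP that adds a complex term to $C_9$ at the weak scale. The
isovector parts of $Q_9$ and $Q_{10}$ evolve like those of $Q^u_1$ and $Q^u_2$,
so that at the $b$ scale
\begin{equation}\label{NP}
(C_9^{\rm NP},\,C_{10}^{\rm NP})=-\frac23
\left|\frac{\lambda_u}{\lambda_t}\right|w\,(C_2,\,C_1).
\end{equation}
We assume that the mixing phase and the direct $b\to s\ell^+\ell^-$ couplings
are those of the SM.

\subsection{Why Does $B\to\pi K$ Need $SU(3)$?}
For this subsection, let us make the usual approximations $C_{7,8}=0$ and
$C_{10}/C_9=C_1/C_2$. The $\Delta I=1$ Hamiltonian is then proportional to the
isovector part of
\begin{equation}\label{two-ops}
e^{i\gamma'}(C_1Q_1^u+C_2Q_2^u)-qe^{i\varphi}(C_2Q_1^u+C_1Q_2^u).
\end{equation}
For each final isospin $I$, the two brackets have matrix elements $T_I$ and
$T_I'$, giving
\begin{equation}
A_I=e^{i\gamma'}T_I-qe^{i\varphi}T_I',\qquad
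\bar A_I=e^{-i\gamma'}T_I-qe^{-i\varphi}T_I'.
\end{equation}
This linear system has determinant $-2iq\sin(\gamma'-\varphi)$. Whenever it is
non-zero, any $(A_I,\bar A_I)$ can be reproduced. Information on $q$ requires a
relation between $T_I$ and $T_I'$, such as $T_{3/2}'=T_{3/2}$, which follows
from $SU(3)$ \cite{NR}.

It was recently proposed that isospin alone makes the EW penguin and tree
matrix elements proportional \cite{BBJLR}. We cannot use such a relation. The
brackets in (\ref{two-ops}) have the same isospin, but they are different
operators. We shall see that their $B_s\to\phi\rho^0$ matrix elements are even
of different order in $1/\NC$.

\section{A Closer Look at $B_s\to\phi\rho^0$ and $B_s\to\phi\omega$}
\label{sec:ampl}
\subsection{The Semileptonic Reference Amplitude}
From now on the $\phi$ is longitudinally polarized, which we indicate by a
subscript $0$. Let $k$ be the momentum recoiling against it, $\epsilon$ the
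longitudinal polarization vector belonging to $k$, and
\begin{equation}
F(k^2)\equiv\epsilon^{\ast}_\mu\,
\langle\phi_0|\bar b\gamma^\mu(1-\gamma_5)s|B^0_s\rangle .
\end{equation}
The operators $Q^c_{1,2}$, $Q_{3,\ldots,6}$ and $H_{\rm dip}$ generate
$B_s\to\phi_0\gamma^\ast$. We define $h(k^2)$ by writing the resulting coupling
to the electromagnetic current $j_{\rm em}$ as
\begin{equation}\label{hdef}
-\frac{\alpha}{2\pi}\,h(k^2)\,(\bar bs)_{\rm V-A}\cdot j_{\rm em}.
\end{equation}
The complex function $h$ contains the charm loop and all other long-distance
effects in this transition. We shall not calculate it. As the charged leptons
have charge $-1$, the $B_s\to\phi_0\ell^+\ell^-$ amplitude is proportional to
$F$, with vector and axial couplings
\begin{equation}
c_V\equiv C_{9V}+h(k^2),\qquad c_A\equiv C_{10A}=-Y/\sw^2 .
\end{equation}
Here $\sw$ is the sine of the weak mixing angle, and $Y$ is the short-distance
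function of $B_s\to\mu^+\mu^-$.

\subsection{Colour Counting for $B_s\to\phi\rho^0$}\label{ssec:count}
We use the standard counting rule \cite{tH}, which holds to all orders in
perturbation theory at fixed $\alpha_s\NC$: a connected QCD graph with $n$ quark
colour loops is at most of order $\NC^{2-n}$. Two quark lines exchange colour
through one gluon, and need at least two gluons or a factor $1/\NC$ to interact
without exchanging it. Hence
\begin{equation}\label{orders}
C_2\sim1,\quad C_{1,4,6}\sim\NC^{-1},\quad C_{3,5}\sim\NC^{-2},\quad
C_{7,9}\sim\alpha,\quad C_{8,10}\sim\alpha\NC^{-1}.
\end{equation}

The decay amplitude is the residue of a correlator of ${\cal H}_{\rm eff}$ with
three sources. We take their flavour contents to be $\bar bs$, $\bar ss$ and
$(\bar uu\mp\bar dd)/\sqrt2$, with the upper sign for $\rho^0$ and the lower for
$\omega$. This is only a choice of interpolating fields, and does not assume
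ideal $\omega$--$\phi$ mixing. Let $L$ be the quark line through the third
source. For the $\rho^0$, the $u$ and $d$ contributions cancel unless $L$ carries
an isospin-violating vertex. Since the first two sources contain no $u$ or $d$
field, the possibilities are as follows.
\begin{itemize}
\item[(i)] $L$ ends on the light current of a colour-singlet operator, and is
not linked by gluons to the $b$--$s$ line. The graph consists of two
disconnected QCD pieces and is of order $\NC^2$. The sum of all such graphs is
exactly the product of the physical form factor $F$ and the physical decay
constant. In particular, it includes all sea-quark loops inside either piece.
\item[(ii)] As in (i), but the two pieces are linked by gluons. The graph is
connected with $n\geq2$, and is at most of order $\NC^0$.
\item[(iii)] $L$ ends on a colour-crossed operator. The graph is connected with
$n\geq1$, and is at most of order $\NC$.
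\item[(iv)] $L$ does not touch the weak operator, and is attached to the rest
only by a photon. These graphs sum exactly to (\ref{hdef}), with $j_{\rm em}$
creating the $\rho^0$.
\item[(v)] $L$ does not touch the weak operator, carries a photon vertex or an
insertion of $m_d-m_u$, and is linked to the rest by gluons. Including the
Wilson coefficient, the colour factor is at most $\NC^0$. For $Q_2^c$, the
colour-crossed penguins and the dipoles, this follows from $n\geq2$. For
$Q_1^c$ and $Q_{3,5}$, the $b$--$s$ loop may stay disconnected and supply a
factor $\NC$, which is compensated by (\ref{orders}).
\end{itemize}
The isoscalar operators $Q_{3,\ldots,6}$ contribute to (i)--(iii) only with an
additional photon or mass insertion. By (\ref{orders}), these terms also have
colour factor $\NC^0$. They and class (v) include $\rho$--$\omega$ mixing, which
is enhanced by the near degeneracy of the two mesons. Our amplitudes refer to
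the unmixed states with $m_u=m_d$, and we return to these effects in
Subsection~\ref{ssec:err}.

Let us normalize all matrix elements to
${\cal F}_V\equiv f_Vm_VF(m_V^2)/\sqrt2$, where
$\langle\rho^0|j^\mu_{\rm em}|0\rangle=f_\rho m_\rho\epsilon^{\ast\mu}/\sqrt2$.
For $H_u$, class (i) comes with $C_1$ and class (iii) with $C_2$, so that
\begin{equation}\label{Hu}
\langle\phi_0\rho^0|H_u|B_s^0\rangle\equiv a_\rho{\cal F}_\rho,\qquad
a_\rho={\cal O}(\NC^{-1}).
\end{equation}
This is the colour-suppressed tree amplitude, which we leave as a free complex
number. For $H_t$, class (iii) comes with $C_{8,10}$, and is therefore of the
same order as (ii) and (v). Only (i) and (iv) survive:
\begin{equation}\label{Ht}
\langle\phi_0\rho^0|H_t|B_s^0\rangle=-\frac{\alpha}{2\pi}{\cal F}_\rho
\left[-\frac{3\pi}{\alpha}(C_7+C_9)+h(m_\rho^2)+{\cal O}(\NC^{-2})\right].
\end{equation}
The important feature is that the only unknown term of order $1/\NC$ sits in
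$h$, which is the same function as in the semileptonic decay.

\subsection{The Short-Distance Coefficient}
The square bracket in (\ref{Ht}) equals $c_V+K$, with
\begin{equation}
K\equiv-\frac{3\pi}{\alpha}(C_7+C_9)-C_{9V}.
\end{equation}
In terms of the Inami--Lim functions, the SM coefficients at $\mu=M_W$ are
\cite{BBL}
\begin{gather}
C_7=\frac{\alpha}{6\pi}(4C_0+\tilde D_0),\qquad
C_9=C_7+\frac{\alpha}{6\pi}\,\frac{10B_0-4C_0}{\sw^2},\\
C_{9V}=\frac{C_0-B_0}{\sw^2}-4C_0-\tilde D_0 .
\end{gather}
They give
\begin{equation}\label{K}
K_{\rm SM}=\frac{C_0-4B_0}{\sw^2}=\frac{X}{\sw^2},
\end{equation}
where $X$ is the function governing $b\to s\nu\bar\nu$. The reason is simple.
The doublets $(u,d)$ and $(\nu,\ell)$ have the same weak isospin and the same
charge difference. The difference of the $u$ and $d$ couplings to the
$\bar b\to\bar s$ current therefore equals the difference of the $\nu$ and
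$\ell$ couplings.

This argument also shows how QCD affects (\ref{K}). Gluon corrections on the
$b$--$s$ side are common to quarks and leptons, and merely turn $X$ into its
QCD-corrected value. Photon penguins cancel in $K$ at every scale. Gluons on
the light-quark line leave its current unrenormalized, and those linking the
two lines change $C_{7,9}$ at order $\NC^{-2}$. The only remaining effect is a
gluon on the light-quark line inside the $W$ box. It is a perturbative
correction of relative size $\alpha_s(M_W)/\pi$ to the box term \cite{BGH},
which we neglect.

Combining (\ref{NP}), (\ref{Hu}), (\ref{Ht}) and (\ref{K}), we arrive at
\begin{equation}\label{Arho}
A(B^0_s\to\phi_0\rho^0)={\cal N}_\rho
\left[p+w-a_\rho e^{i\gamma'}+{\cal O}(\NC^{-2})\right],
\end{equation}
where ${\cal N}_V\equiv-G_{\rm F}|\lambda_u|{\cal F}_V/\sqrt2$ and
\begin{equation}\label{p}
p=\kappa\left(c_V+\frac{X}{\sw^2}\right),\qquad
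\kappa\equiv\frac{\alpha}{2\pi}\left|\frac{\lambda_t}{\lambda_u}\right| .
\end{equation}

\subsection{The $B_s\to\phi\omega$ Amplitude}
The $\omega$ can be produced by QCD penguins, so that its SM $\lambda_t$
amplitude is not calculable in this way. We denote it by a free CP-conserving
complex number $p_\omega$.

In the matrix element of $H_u$, the graphs in which $L$ ends on the weak
operator involve only the $\bar uu$ part of the source. They are the same for
$\rho^0$ and $\omega$. The $\omega$ has additional graphs in which $L$ closes on
itself, and these have colour factor $\NC^0$, as in class (v). Consequently,
\begin{equation}\label{aeq}
a_\omega=a_\rho+{\cal O}(\NC^{-2}).
\end{equation}
For the NP term, class (i) gives the $\rho^0$ result multiplied by
$(e_u+e_d)/(e_u-e_d)=1/3$. Graphs with a closed $L$, which violate the
Okubo--Zweig--Iizuka (OZI) rule, correct this factor at order $1/\NC$. Thus
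\begin{equation}\label{Aom}
A(B^0_s\to\phi_0\omega)={\cal N}_\omega
\left[p_\omega+\frac w3-a_\rho e^{i\gamma'}
+{\cal O}(\NC^{-2},w\NC^{-1})\right].
\end{equation}
The last error term vanishes in the SM. It affects the size of a NP signal, but
cannot create one.

\section{The Determination of $q$ and $\varphi$}\label{sec:strat}
\subsection{Observables}
The states $\phi_0V$ are CP-even. The $\bar B^0_s$ amplitudes follow from
(\ref{Arho}) and (\ref{Aom}) through $w\to w^\ast$ and $\gamma'\to-\gamma'$.
We write the $B^0_s$ and $\bar B^0_s$ amplitudes as
${\cal N}_V(E_V\pm iO_V)$. Omitting the error terms from now on, we have
\begin{gather}
E_\rho=p+\re w-a_\rho\cos\gamma',\label{E}\\
O_\rho=\im w-a_\rho\sin\gamma',\qquad
O_\omega=\tfrac13\im w-a_\rho\sin\gamma'.\label{O}
\end{gather}
With the tiny CP violation in mixing neglected, $E_V$ and $O_V$ describe the
decays of the light and heavy mass eigenstates $B_{\rm L}$ and $B_{\rm H}$,
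respectively. Note that $p_\omega$ is absent from $O_\omega$. The longitudinal
semileptonic amplitudes are CP-even as well \cite{BHP} and carry no weak phase,
so that only $B_{\rm L}$ contributes to them.

For massless leptons, integrating the square of a vector or axial current over
the lepton phase space gives $k^2\,{\rm d}k^2/(12\pi^2)$ per polarization. The
corresponding factor for the meson is $f_V^2m_V^2/2$. We therefore introduce
\begin{equation}\label{rdef}
r^V_{\rm L,H}\equiv\frac{\Gamma(B_{\rm L,H}\to\phi_0V)}
{6\pi^2f_V^2\left.{\rm d}\Gamma(B_{\rm L}\to\phi_0\ell^+\ell^-)/{\rm d}k^2
\right|_{k^2=m_V^2}} .
\end{equation}
The form factor and the remaining phase space cancel, leaving
\begin{equation}\label{r}
r^V_{\rm L}=\frac{|E_V|^2}{\eta^2},\qquad
r^V_{\rm H}=\frac{|O_V|^2}{\eta^2},\qquad
\eta\equiv\kappa\sqrt{|c_V|^2+c_A^2}.
\end{equation}
These ratios are measured by the two exponentials of the untagged decay-time
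distribution \cite{DFN}. Flavour tagging adds the coefficients of
$\sin(\Delta M_st)$ and $\cos(\Delta M_st)$ in the rate asymmetry. In the sign
convention of \cite{RF}, they are given for $\phi_0\rho^0$ by
\begin{equation}\label{ACP}
{\cal A}^{\rm mix}_{\rm CP}+i{\cal A}^{\rm dir}_{\rm CP}
=\frac{2E_\rho O_\rho^\ast}{|E_\rho|^2+|O_\rho|^2}.
\end{equation}

According to (\ref{E}) and (\ref{O}), the tree amplitude drops out of two
combinations:
\begin{gather}
Z\equiv E_\rho-O_\rho\cot\gamma'=p+v,\qquad
v\equiv q\,\frac{\sin(\gamma'-\varphi)}{\sin\gamma'}-q_{\rm SM},\label{Z}\\
O_\rho-O_\omega=\tfrac23\,q\sin\varphi.\label{diff}
\end{gather}
By (\ref{r}) and (\ref{ACP}), the modulus of the first is an observable:
\begin{equation}\label{R}
{\cal R}\equiv\frac{|Z|^2}{\eta^2}=r^\rho_{\rm L}+r^\rho_{\rm H}\cot^2\gamma'
-(r^\rho_{\rm L}+r^\rho_{\rm H})\,{\cal A}^{\rm mix}_{\rm CP}\cot\gamma'.
\end{equation}

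\subsection{Two Standard-Model Relations}
In the SM, $v=0$, and the CKM factor $\kappa$ cancels in ${\cal R}$. Using
(\ref{p}) and completing the square, we obtain our first relation:
\begin{equation}\label{rel1}
{\cal R}_{\rm SM}=\frac{|c_V+X/\sw^2|^2}{|c_V|^2+c_A^2}
=1+\frac{X^2}{Y^2}\left[1-\frac{|c_V-c_\ast|^2}{|c_V|^2+c_A^2}\right],\qquad
c_\ast\equiv\frac{Y^2}{X\sw^2}.
\end{equation}
It implies ${\cal R}_{\rm SM}\leq1+X^2/Y^2$ for a charm loop of {\it any} size
and phase.

We take $X=1.46$, $Y=0.94$ \cite{XY} and $\sw^2=0.231$, which give
$c_\ast=2.6$. The perturbative estimate is $c_V\approx3.8$, made up of
$C_{9V}\approx4.2$, a dipole term of about $-0.6$ and small loop terms. It lies
close to the stationary point of (\ref{rel1}), so that the dependence on the
charm loop is very weak. To quantify this, we note that
${\cal R}_{\rm SM}\geq3$ is equivalent to
$|c_V-K_{\rm SM}/2|^2\leq(3K_{\rm SM}^2-6c_A^2)/4$. Hence
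\begin{equation}\label{window}
3.0\leq{\cal R}_{\rm SM}\leq3.41\qquad\mbox{for all}\quad|c_V-3.16|\leq2.26 .
\end{equation}
This disc allows a complex long-distance shift of modulus $1.6$ from the
perturbative value. That is more than the shift of about $-1.3$ preferred by
the $B_s\to\phi\mu^+\mu^-$ angular data \cite{LHCb-ang}. Over the whole disc,
$\sqrt{{\cal R}_{\rm SM}}$ varies by only $\pm3\%$.

The second relation follows from (\ref{diff}). For $\sin\varphi=0$, and for any
$q$, $a_\rho$ and $p_\omega$, we have $r^\omega_{\rm H}=r^\rho_{\rm H}$, i.e.
\begin{equation}\label{rel2}
\frac{\Gamma(B_{\rm H}\to\phi_0\omega)}{f_\omega^2}
=\frac{\Gamma(B_{\rm H}\to\phi_0\rho^0)}{f_\rho^2}.
\end{equation}
Its test needs neither tagging nor semileptonic data. Since both amplitudes are
of order $1/\NC$, the error in (\ref{aeq}) corresponds to a relative
OZI correction of order $1/\NC$ to (\ref{rel2}).

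\subsection{Extracting the Parameters}
Let us now allow for NP. Taking the squared modulus of (\ref{Z}) gives a
quadratic equation for $v$:
\begin{equation}\label{sol1}
v\,(v+2\,\re p)=\eta^2\,({\cal R}-{\cal R}_{\rm SM}).
\end{equation}
Each root fixes the complex number $Z=p+v$. For $Z\neq0$, we then obtain
$O_\rho$, including its phase, from (\ref{r}) and (\ref{ACP}):
\begin{equation}\label{sol2}
O_\rho=\frac{\eta^2}{Z^\ast}\left[\frac{r^\rho_{\rm L}+r^\rho_{\rm H}}{2}
\left({\cal A}^{\rm mix}_{\rm CP}-i{\cal A}^{\rm dir}_{\rm CP}\right)
-r^\rho_{\rm H}\cot\gamma'\right].
\end{equation}
Finally, $|O_\omega|^2=\eta^2r^\omega_{\rm H}$, together with (\ref{diff}) and
the definition of $v$, yields
\begin{equation}\label{sol3}
\begin{split}
q\sin\varphi&=\frac32\left[\re O_\rho\pm
\sqrt{\eta^2r^\omega_{\rm H}-(\im O_\rho)^2}\,\right],\\
q\cos\varphi&=q_{\rm SM}+v+q\sin\varphi\cot\gamma'.
\end{split}
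\end{equation}
Both parameters are thus determined up to a fourfold ambiguity, and $a_\rho$
follows from (\ref{O}) as a by-product. Only $\phi\rho^0$ has to be tagged. If
$\rho$--$\omega$ interference in $\phi\pi^+\pi^-$ provides the relative phase of
$O_\omega$ and $O_\rho$, then (\ref{diff}) can be used directly. This removes
the sign ambiguity in (\ref{sol3}), and the imaginary part of (\ref{diff})
becomes a check of the colour counting.

As an illustration, we take $\alpha=1/128$, $|\lambda_u/\lambda_t|=0.0204$ and
$c_V=3.8$, so that
\begin{equation}\label{num}
\kappa=0.061,\qquad p=0.62,\qquad\eta=0.34,\qquad{\cal R}_{\rm SM}=3.3 .
\end{equation}
The central values in (\ref{old}), with the value $q_{\rm SM}=0.58$ used in
\cite{RF}, correspond to $v=-0.19$. They would give ${\cal R}=1.6$ for every
tree amplitude. For $a_\rho=0.3$, they would also give
$r^\omega_{\rm H}/r^\rho_{\rm H}=0.23$ instead of $1$.

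\subsection{Theoretical Uncertainties}\label{ssec:err}
Colour counting fixes the order of the corrections, but not their coefficients.
The following numbers are therefore estimates.
\begin{itemize}
\item[(i)] {\it Non-factorizable terms in $Z$.} We assign them the nominal size
$1/\NC^2\approx10\%$, i.e.\ $0.06$ in $v$. The dominant operator combination
has the colour structure of a colour-allowed tree amplitude. For that amplitude
in $B\to\pi\pi$, QCD factorization at next-to-next-to-leading order gives
$1.00^{+0.03}_{-0.07}+(0.01^{+0.02}_{-0.05})i$ times the factorized value
\cite{BHL}, which supports our assignment. On the other hand, colour-allowed
$b\to c$ amplitudes are measured to be $10$--$20\%$ below their predictions
\cite{puzzle}. If this is a non-factorizable effect that carries over, the
error could be twice as large.
\item[(ii)] {\it The charm loop.} By (\ref{window}), it displaces the SM point
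by at most $\pm0.02$ in $v$. It also enters $\eta$, which lies between $0.25$
and $0.41$ on the disc. This affects the size assigned to a non-zero $w$, and
can be reduced through a determination of $c_V$ or $F$.
\item[(iii)] {\it Strong isospin breaking.} The $\rho$--$\omega$ mixing
parameter has modulus about $0.03$ \cite{GO}, and can be included in a fit to
the $\pi^+\pi^-$ line shape. If it is ignored, the $\rho^0$ amplitude changes
by $3\%$ of the $\omega$ amplitude. Non-resonant effects of $m_d-m_u$ are
expected at about $1\%$ of the latter. Both are controlled by the $\phi\omega$
measurement.
\item[(iv)] {\it OZI violation in (\ref{aeq}).} It does not affect $v$, and
shifts $q\sin\varphi$ by about $\frac32|a_\omega-a_\rho|\sin\gamma'$. This is
$0.15$ for the nominal size $1/\NC^2$. It is $0.04$ for $|a_\rho|=0.3$ and a
$10\%$ violation, as seen in $f_\omega/f_\rho$. The square root in (\ref{sol3})
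amplifies this error if $O_\omega$ is nearly imaginary.
\end{itemize}
For comparable $\phi\omega$ and $\phi\rho^0$ amplitudes, adding (i)--(iii) in
quadrature gives an error of $0.07$ for the test of $v=0$. This is about a
third of the error due to $R_q$ in $B\to\pi K$, and there is no counterpart of
$R_{T+C}$.

\section{General Bounds from Untagged Rates}\label{sec:bounds}
\subsection{Derivation}
Without tagging, the relative phases of $E_\rho$, $O_\rho$ and $O_\omega$ are
unknown. Applying the triangle inequality to (\ref{Z}) and (\ref{diff}) gives
\begin{gather}
\left|\sqrt{r^\rho_{\rm L}}-\sqrt{r^\rho_{\rm H}}\cot\gamma'\right|
\leq\frac{|p+v|}{\eta}\leq
\sqrt{r^\rho_{\rm L}}+\sqrt{r^\rho_{\rm H}}\cot\gamma',\label{tri1}\\
\left|\sqrt{r^\rho_{\rm H}}-\sqrt{r^\omega_{\rm H}}\right|
\leq\frac{2|q\sin\varphi|}{3\eta}\leq
\sqrt{r^\rho_{\rm H}}+\sqrt{r^\omega_{\rm H}}.
\end{gather}
Untagged data therefore already confine $qe^{i\varphi}$ to a bounded region.

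A time-integrated branching ratio weights the two eigenstates with their
lifetimes $1/\Gamma_{\rm L}$ and $1/\Gamma_{\rm H}$ \cite{DFN}, so that
\begin{equation}
{\cal B}\equiv\frac{\BR(B_s\to\phi_0\rho^0)}
{6\pi^2f_\rho^2\,{\rm d}\BR(B_s\to\phi_0\ell^+\ell^-)/{\rm d}k^2}
=r^\rho_{\rm L}+\frac{\Gamma_{\rm L}}{\Gamma_{\rm H}}\,r^\rho_{\rm H}.
\end{equation}
The Cauchy--Schwarz inequality, applied to the right-hand side of (\ref{tri1}),
now implies
\begin{equation}\label{lower}
{\cal B}\geq\frac{{\cal R}}{1+(\Gamma_{\rm H}/\Gamma_{\rm L})\cot^2\gamma'}
=0.84\,{\cal R},
\end{equation}
where we used $\Gamma_{\rm H}/\Gamma_{\rm L}=0.88$. Equality holds for
$O_\rho=-(\Gamma_{\rm H}/\Gamma_{\rm L})E_\rho\cot\gamma'$. At fixed $Z$, every
complex $O_\rho$ is reached by some $a_\rho$. The bound can therefore not be
improved without information on the tree amplitude.

\subsection{The Current Data}
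For $0.1<k^2<0.98\,{\rm GeV}^2$, which contains $m_\rho^2$, LHCb finds
\cite{LHCb-BR,LHCb-ang}
\begin{equation}
\frac{{\rm d}\BR(B_s\to\phi\mu^+\mu^-)}{{\rm d}k^2}
=(7.74\pm0.66)\times10^{-8}\,{\rm GeV}^{-2},\qquad F_{\rm L}=0.254\pm0.048 .
\end{equation}
The longitudinal rate is thus $(1.97\pm0.41)\times10^{-8}\,{\rm GeV}^{-2}$. We
use this bin average at $k^2=m_\rho^2$ and neglect the muon mass. The
longitudinal spectrum has no photon pole, and the bin from $1.1$ to
$6\,{\rm GeV}^2$ gives the compatible value
$(2.06\pm0.19)\times10^{-8}\,{\rm GeV}^{-2}$. With
$f_\rho=(213\pm5)\,{\rm MeV}$ \cite{BSZ}, relations (\ref{window}) and
(\ref{lower}) give the SM bound
\begin{equation}\label{BRmin}
\BR(B_s\to\phi_0\rho^0)_{\rm min}
=(1.3\pm0.3_{\rm exp}\pm0.3_{\rm th})\times10^{-7}.
\end{equation}
It is saturated for $a_\rho\approx0.2$, a typical value for a colour-suppressed
amplitude. The form-factor-based prediction of about $4.4\times10^{-7}$ for the
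sum of all polarizations \cite{HSV} is much higher. A large part of the
difference arises because the measured $B_s\to\phi\mu^+\mu^-$ rate is only about
half of its own form-factor-based prediction \cite{LHCb-BR}.

LHCb has reported $4\sigma$ evidence for $B_s\to\phi\rho^0$, with a total
branching ratio of $(2.7\pm0.7\pm0.2\pm0.2)\times10^{-7}$ \cite{LHCb-rho}, in
accordance with (\ref{BRmin}). Since the longitudinal part cannot exceed the
total, (\ref{lower}) gives ${\cal R}\leq6.1\pm2.1$. With (\ref{num}), this
becomes $|p+v|\leq0.84\pm0.15$, and in particular
\begin{equation}\label{qbound}
q\,\frac{\sin(\gamma'-\varphi)}{\sin\gamma'}-q_{\rm SM}
\leq0.22\pm0.15_{\rm exp}\pm0.09_{\rm th}.
\end{equation}
For $\varphi=0$, this is an upper limit on $q$ itself. The central value moves
between $0.17$ and $0.30$ as $c_V$ runs over the real values in (\ref{window}).
The experimental errors were treated as uncorrelated. As $B_s\to\phi\omega$ has
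not been observed, the theoretical errors in (\ref{BRmin}) and (\ref{qbound})
assume that its amplitude is not much larger than that of $B_s\to\phi\rho^0$.

The low $B_s\to\phi\mu^+\mu^-$ rate may also be caused by NP that couples only
to leptons, contrary to our assumption. If it lowers the semileptonic rate, it
raises ${\cal R}$ at given $v$. Both (\ref{BRmin}) and (\ref{qbound}) then
remain valid and are conservative.

\section{Conclusions and Outlook}\label{sec:concl}
The EW penguin parameters of the $B\to\pi K$ puzzle can be determined without
flavour $SU(3)$. In $B_s\to\phi\rho^0$, only two hadronic unknowns appear at
order $1/\NC$. One is the tree amplitude, which is identified by its weak phase
and is shared with $B_s\to\phi\omega$. The other is the photon penguin, which is
shared with $B_s\to\phi\ell^+\ell^-$. This structure leads to the SM relations
(\ref{rel1}) and (\ref{rel2}) and to the solution
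(\ref{sol1})--(\ref{sol3}) for $q$ and $\varphi$.

The order of the neglected terms follows from colour counting, while their
numerical size at $\NC=3$ is an estimate. The present data allow only the bound
(\ref{qbound}), which is consistent with the SM and does not exclude the
central values in (\ref{old}). The next steps are measurements of the
longitudinal rate and the effective lifetime of $B_s\to\phi\rho^0$, a search
for $B_s\to\phi\omega$, and finally a tagged analysis of $B_s\to\phi\rho^0$.
Comparing the result with that from $B\to\pi K$ would help to decide whether a
remaining puzzle is due to the EW penguins or to $SU(3)$ breaking.

\end{document}
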